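\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ca}{{\check\alpha}}
\newcommand{\co}{{\check\omega}}
\newcommand{\cd}{{\check d}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The Jacobi identity on the space of $G$-monopoles]
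{A note on the Jacobi identity\\ on the space of $G$-monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CM$ be the space of based maps of a given degree from $\PP^1$ to a flag
variety $\bG/\bP$. Finkelberg, Kuznetsov, Markarian and Mirkovi\'c proved that
a natural map $T^*\CM\to T\CM$, a differential in a spectral sequence, is a
Poisson structure. We give a proof of about one page which treats all $\bG$
and $\bP$ at once and needs neither coordinates nor representation theory.
On functions of the form $\phi\mapsto f(\phi(u))$ the bracket is given by the
rational $r$-matrix, and the Jacobi identity comes down to
$(u-v)+(v-w)+(w-u)=0$. We then recover the explicit formula for the symplectic
structure on the space of monopoles, and the description of the symplectic
leaves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\bX_J=\bG/\bP_J$ be a flag variety of a complex semisimple group $\bG$,
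with its base point $x$, and let $C=\PP^1=\BA^1\cup\{\infty\}$. We write
$\CM=\CM_b(\bX_J,\beta)$ for the space of maps $\phi:C\to\bX_J$ of degree
$\beta$ with $\phi(\infty)=x$. For the full flag variety this is the moduli
space of $\bG$-monopoles (see \cite{ah} for $\bG=SL_2$).

Following a construction of Feigin and Odesskii \cite{fo}, the authors of
\cite{fkmm} define a map $P:T^*\CM\to T\CM$, which we recall in
\S\ref{def}. Their main theorem \cite[Theorem~1]{fkmm} says that $P$ is a
Poisson structure. The purpose of this note is to give a short direct proof.

\subsection{}
A regular function $f$ on an open subset of $\bX_J$ and a point $u\in\BA^1$
give a regular function $f_u(\phi):=f(\phi(u))$ on an open subset of $\CM$.
Let $(e_m)$ be an orthonormal basis of the Lie algebra of $\bG$, acting on
$\bX_J$ by vector fields. We will read off from the definition of $P$ that
\begin{equation}\label{bracket}
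\{f_u,g_v\}=\frac{1}{u-v}\sum_m(e_mf)_u\,(e_mg)_v\qquad\text{for }u\ne v.
\end{equation}
The right hand side is built from functions of the same kind, so the formula
can be iterated. Moreover, skew-symmetry and the Jacobi identity need only be
tested on such functions at {\em distinct} points of $\BA^1$. These two
observations make up the proof, which is given in full in \S\ref{jacobi}.

\subsection{}
The later sections are not needed for the main theorem; they recover the other
principal results of \cite{fkmm}. In \S\ref{full} we deduce from
\eqref{bracket} the brackets of the standard coordinates on the space of
monopoles. In \S\ref{leaves} we describe the symplectic leaves. There we
follow the idea of \cite{fkmm} and claim no simplification.

\subsection{}
The proof in \cite{fkmm} first reduces the theorem to the full flag variety.
It then modifies the complex defining $P$, passes to the Pl\"ucker embedding,
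decomposes the top weight spaces in tensor products of fundamental
representations, and computes all brackets in an \'etale coordinate system.
The Jacobi identity is finally to be checked in these coordinates. None of
these steps occurs in \S\ref{jacobi}.

A coordinate-free approach is due to Spaide \cite[\S4]{sp}. It relies on the
theory of shifted symplectic structures on derived mapping stacks. For the
full flag variety, $P$ is related in \cite{gklo} and \cite{fkr} to the
rational $r$-matrix brackets on loop groups and on slices in the affine
Grassmannian; these comparisons use the computations of \cite{fkmm}. The
elliptic analogue of $P$ is treated by means of loop groups in \cite{ba}.

\subsection{}
The ingredients of our proof have precedents. For $\bG=SL_2$ and an affine
coordinate $t$ on the flag variety, \eqref{bracket} reads
$\{t_u,t_v\}=-(t_u-t_v)^2/(u-v)$. Up to sign, this is the form of the
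Atiyah--Hitchin bracket found by Faybusovich and Gekhtman \cite{fg}, and
Vaninsky checked the Jacobi identity for it directly (\cite[\S6]{v1},
\cite{v2}). The description of $P$ by a kernel with denominator $u-v$ is in
\cite[Lemma~2]{fkmm}, where it is applied to Pl\"ucker polynomials. Our
Lemma~\ref{field} is a pointwise version of it, proved from scratch. The
cancellation that ends the proof is the classical Yang--Baxter equation for
Yang's $r$-matrix $\sum e_m\otimes e_m/(u-v)$ (see \cite{bd}), whose use for
Jacobi identities goes back to Sklyanin. For $r$-matrices without spectral
parameter it is known that an action with coisotropic stabilizers produces a
Poisson structure; see \cite[\S2.1]{ls} and \cite[\S1.2]{lm}. What seems to be
new is to apply this mechanism to $P$ itself, through functions on $\bX_J$
evaluated at distinct points.

\subsection{Notations}
We may assume $\bG$ simply connected. Fix a maximal torus and a Borel subgroup
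$\bH\subset\bB\subset\bG$. The simple coroots, simple roots and fundamental
weights are $\alpha_i,\ca_i,\co_i$ for $i\in I$. A subset $J\subset I$ defines
the parabolic subgroup $\bP_J\supset\bB$. We put $\bX=\bX_\emptyset=\bG/\bB$,
identify $H_2(\bX,\BZ)$ with the coroot lattice $\BZ[I]$, and let
$\varpi:\bX\to\bX_J$ be the projection.

The Lie algebra $\fg$ of $\bG$ carries the invariant form $(\,,)$ for which
the short roots have square length $2$. We put $\cd_i=(\ca_i,\ca_i)/2$. For
$\xi\in\fg$ we write $\xi\cdot y$ for the value at $y\in\bX_J$ of the
corresponding vector field, and $\xi f$ for the derivative of $f$ along it.
Since $\bG$ acts on the left, $\xi\eta f-\eta\xi f=[\eta,\xi]f$.

Let $\fp_y\subset\fg$ be the stabilizer of $y$, and let
$\fr_y=\fp_y^\perp\subset\fp_y$ be its nilpotent radical. Then
$T_y\bX_J=\fg/\fp_y$ and $T_y^*\bX_J=\fr_y$. Under the latter identification
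$df$ becomes
$$
\nabla f:=\sum_m(e_mf)\,e_m .
$$
For a map $\phi$ from $C$ to a flag variety of $\bG$ we denote by
$\fr_\phi\subset\fp_\phi$ the subbundles of $\fg_C=\fg\otimes\CO_C$ with fibers
$\fr_{\phi(z)}\subset\fp_{\phi(z)}$, and we put $\CT_\phi=\fg_C/\fp_\phi$.
Here $z$ is the coordinate on $\BA^1$. The twist $(-1)$ means vanishing at
$\infty$, and $dz$ identifies $\CO_C(-2)$ with the canonical bundle.

\section{The Jacobi identity}\label{jacobi}

\subsection{}\label{def}
We recall the definition of $P$. The bundle $\fg_C(-1)$ has no cohomology, so
its quotient $\CT_\phi(-1)$ has no $H^1$. Hence $\CM$ is smooth, and by Serre
duality
$$
T_\phi\CM=H^0(C,\CT_\phi(-1)),\qquad T^*_\phi\CM=H^1(C,\fr_\phi(-1)).
$$
The map $P_\phi:T^*_\phi\CM\to T_\phi\CM$ is the differential $d_2$ in the
hypercohomology spectral sequence of the complex
$$
\fr_\phi(-1)\to\fg_C(-1)\to\CT_\phi(-1).
$$
That is, given a \v Cech cocycle $c$ of $\fr_\phi(-1)$ for a cover
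$C=U_0\cup U_1$, one writes $c=s_1-s_0$ with $s_k\in\Gamma(U_k,\fg_C(-1))$;
the images of $s_0$ and $s_1$ in $\CT_\phi(-1)$ glue to the section
$P_\phi[c]$. The same construction over $\CM\times C$ gives a map of vector
bundles $P$. We put $\{\Phi,\Psi\}=\langle d\Phi,P\,d\Psi\rangle$. Other
conventions change the bracket by an overall sign, which does not affect the
theorem.

\begin{thm}\label{main}
For all $J$ and $\beta$ the bracket $\{\,,\}$ on $\CM_b(\bX_J,\beta)$ is
skew-symmetric and satisfies the Jacobi identity.
\end{thm}

\subsection{}
We need two lemmas on the functions $f_u$.

\begin{lem}\label{field}
Formula \eqref{bracket} holds wherever $f_u$ and $g_v$ are defined.
\end{lem}

\begin{proof}
Let $U_0\subset\BA^1$ be a neighborhood of $v$ on which $g\circ\phi$ is
defined, and let $U_1=C\setminus\{v\}$. The cocycle
$c=\nabla g(\phi(z))/(z-v)$ represents $dg_v$, because its Serre pairing with
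$s\in T_\phi\CM$ is $\Res_{z=v}(c,s)\,dz=dg(s(v))$. Put
$\eta=\nabla g(\phi(v))\in\fg$. Then $s_1=\eta/(z-v)$ is a section of
$\fg_C(-1)$ over $U_1$, and $s_0=s_1-c$ is regular on $U_0$. Therefore
$$
(P_\phi\,dg_v)(z)=\frac{\eta\cdot\phi(z)}{z-v}\qquad\text{for }z\ne v.
$$
It remains to set $z=u$ and apply $df$.
\end{proof}

\begin{lem}\label{span}
A multilinear form on $T^*_\phi\CM$ is zero if it vanishes on all tuples
$(df_u,dg_v,\dots)$ with pairwise distinct $u,v,\ldots\in\BA^1$.
\end{lem}

\begin{proof}
For any finite set $S\subset\BA^1$ the covectors $df_u$ with $u\notin S$ span
$T^*_\phi\CM$. Indeed, a section of $\CT_\phi(-1)$ killed by all of them
vanishes on $\BA^1\setminus S$, so it is zero. Now expand the arguments of the
form in such covectors one after another, each time avoiding the points
already used.
\end{proof}

\subsection{}
{\em Proof of Theorem \ref{main}.}
The right hand side of \eqref{bracket} changes sign when $(f,u)$ and $(g,v)$
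are interchanged. By Lemma~\ref{span} the bracket is skew-symmetric. The
cyclic sum in the Jacobi identity is then a derivation in each argument, so it
defines a trilinear form on each $T^*_\phi\CM$. By Lemma~\ref{span} again, it
suffices to evaluate it on $f_u,g_v,h_w$ with distinct $u,v,w$.

Applying \eqref{bracket} twice, we get
\begin{multline*}
\{f_u,\{g_v,h_w\}\}=
\sum_{m,n}\frac{(e_mf)_u\,(e_me_ng)_v\,(e_nh)_w}{(u-v)(v-w)}\\
-\sum_{m,n}\frac{(e_mf)_u\,(e_ng)_v\,(e_me_nh)_w}{(v-w)(w-u)}.
\end{multline*}
Let $\xi,\eta,\zeta\in\fg$ be the values of $\nabla f,\nabla g,\nabla h$ at
$\phi(u),\phi(v),\phi(w)$ respectively. In the cyclic sum, $g$ is
differentiated twice in two places: in the first term of
$\{f_u,\{g_v,h_w\}\}$ and in the second term of $\{h_w,\{f_u,g_v\}\}$.
Together they give
$$
\sum_{m,n}\frac{(e_mf)_u\,(e_me_ng-e_ne_mg)_v\,(e_nh)_w}{(u-v)(v-w)}
=\frac{([\zeta,\xi],\eta)}{(u-v)(v-w)}.
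$$
The other four terms are obtained from these by cyclic permutations, which
preserve $([\zeta,\xi],\eta)$ since the form is invariant. So the cyclic sum
equals
$$
([\zeta,\xi],\eta)\,\frac{(w-u)+(u-v)+(v-w)}{(u-v)(v-w)(w-u)}=0.
$$
This proves the theorem. \qed

\begin{rem}
The only property of the parabolic subalgebras that we have used is the
inclusion $\fp_y^\perp\subset\fp_y$, which is already needed to define $P$.
\end{rem}

\section{The case of the full flag variety}\label{full}

Throughout this section $\CM=\CM_b(\bX,\alpha)$, where
$\alpha=\sum a_i\alpha_i\in\BN[I]$. By the Riemann--Roch theorem
$\dim\CM=\deg\CT_\phi=2\sum a_i$.

\subsection{}
The nondegeneracy of $P$ is seen as in \cite[Corollary~1]{fkmm}.

\begin{cor}\label{symp}
The Poisson structure on $\CM_b(\bX,\alpha)$ is symplectic.
\end{cor}

\begin{proof}
By \S\ref{def}, $P_\phi$ is the map
$H^1(C,\fr_\phi(-1))\to H^1(C,\fp_\phi(-1))$ followed by the inverse of the
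connecting isomorphism $H^0(C,\CT_\phi(-1))\to H^1(C,\fp_\phi(-1))$. The
bundle $\fp_\phi/\fr_\phi$ is trivial, since $\bB$ acts trivially on
$\fp_x/\fr_x$. Hence $(\fp_\phi/\fr_\phi)(-1)$ has no cohomology, and the
first map is bijective too.
\end{proof}

\subsection{The coordinates}
Let $E_i,F_i$ be the Chevalley generators of $\fg$, and let $V_i$ be the
irreducible module with highest weight $\co_i$ and highest vector $\bv_i$. The
composition of $\phi\in\CM$ with $\bX\to\PP(V_i)$ is given by a unique
$V_i$-valued polynomial $\phi_i(z)$ with leading term $z^{a_i}\bv_i$. It has
no zeros. Write
$$
\phi_i(z)=p_i(z)\,\bv_i+q_i(z)\,F_i\bv_i+(\text{terms of lower weight}).
$$
Let $x_i^1,\dots,x_i^{a_i}$ be the roots of $p_i$, and put $y_i^k=q_i(x_i^k)$.
Let $U\subset\CM$ be the open set where all the $x_i^k$ are distinct and all
the $y_i^k$ are nonzero. The following is \cite[Proposition~2]{fkmm}.

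\begin{pr}\label{coord}
The functions $x_i^k,y_i^k$ are \'etale coordinates on $U$, and
\begin{gather*}
\{x_i^k,x_j^l\}=0,\qquad
\{x_i^k,y_j^l\}=\cd_i\delta_{ij}\delta_{kl}\,y_j^l,\qquad
\{y_i^k,y_i^l\}=0,\\
\{y_i^k,y_j^l\}=(\ca_i,\ca_j)\frac{y_i^ky_j^l}{x_i^k-x_j^l}
\quad\text{for }i\ne j.
\end{gather*}
\end{pr}

\subsection{}
We first rewrite \eqref{bracket} in homogeneous coordinates, which recovers
the kernel of \cite[\S3.6]{fkmm}. Put $\Omega=\sum e_m\otimes e_m$, and let
$\{\phi_i(u),\phi_j(v)\}\in V_i\otimes V_j$ be the tensor formed by the
brackets of the components.

\begin{lem}\label{homog}
We have
$$
\{\phi_i(u),\phi_j(v)\}=
\frac{\bigl(\Omega-(\co_i,\co_j)\bigr)\,\phi_i(u)\otimes\phi_j(v)}{u-v}.
$$
\end{lem}

\begin{proof}
Fix $\phi$, and let $R_i$ be the space of $V_i$-valued polynomials of degree
$<a_i$. As functions of $(u,v)$, both sides lie in $R_i\otimes R_j$. On the
left this holds because the leading coefficients are constant on $\CM$. On
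the right the numerator vanishes for $u=v$, because
$\phi_i(u)\otimes\phi_j(u)$ is proportional to a $\bG$-translate of
$\bv_i\otimes\bv_j$, on which $\Omega$ acts by $(\co_i,\co_j)$.

Consider the functionals $\rho\mapsto\ell(\rho(u))$ on $R_i$, where
$\ell\in V_i^*$ and $\ell(\phi_i(u))=0$. They span $R_i^*$, even if finitely
many $u$ are excluded: a polynomial $\rho$ killed by all of them is a
polynomial multiple of $\phi_i$, hence is zero by degree. As in
Lemma~\ref{span}, it suffices to compare the two sides on a pair of such
functionals with $u\ne v$. Choose $\ell_0\in V_i^*$ with
$\ell_0(\phi_i(u))=1$, and put $f=\ell/\ell_0$. At the point $\phi$ we have
$df_u=\ell(d\phi_i(u))$ and $(e_mf)_u=\ell(e_m\phi_i(u))$. With a similar
choice of $g$, the required equality is \eqref{bracket}.
\end{proof}

\subsection{}
{\em Proof of Proposition \ref{coord}.}
The Cartan part of $\Omega$ multiplies a tensor product of weight vectors by
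the scalar product of the weights, and $(\co_i,\ca_j)=\cd_i\delta_{ij}$. Every
other term of $\Omega$ has a negative root vector in one of its two factors.
Applied to $\phi_i$, such a vector contributes nothing to the coefficient of
$\bv_i$. Only $F_i$ contributes to the coefficient of $F_i\bv_i$, and it
contributes $p_i$. The terms of $\Omega$ containing $F_i$ are
$\cd_i(E_i\otimes F_i+F_i\otimes E_i)$. So Lemma~\ref{homog} gives
\begin{align*}
(u-v)\{p_i(u),p_j(v)\}&=0,\\
(u-v)\{p_i(u),q_j(v)\}&=\cd_i\delta_{ij}
\bigl(q_i(u)p_i(v)-p_i(u)q_i(v)\bigr),\\
(u-v)\{q_i(u),q_j(v)\}&\equiv(1-\delta_{ij})(\ca_i,\ca_j)\,q_i(u)q_j(v),
\end{align*}
the last line modulo $p_i(u)$ and $p_j(v)$. If $u$ is held constant under $d$
and then set equal to $x_i^k$, we have
$$
dx_i^k=-\frac{dp_i(u)}{p_i'(u)},\qquad dy_i^k=dq_i(u)+q_i'(u)\,dx_i^k .
$$
The first line now shows that $\{x_i^k,x_j^l\}=0$. The second shows that
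$$
\{x_i^k,q_j(v)\}=\cd_i\delta_{ij}\,y_i^k\,
\frac{p_i(v)}{p_i'(x_i^k)(v-x_i^k)},
$$
and the value of this polynomial at $v=x_j^l$ is
$\{x_i^k,y_j^l\}=\cd_i\delta_{ij}\delta_{kl}\,y_j^l$. Consequently, for
$(i,k)\ne(j,l)$ the bracket $\{y_i^k,y_j^l\}$ is the value of
$\{q_i(u),q_j(v)\}$ at $(x_i^k,x_j^l)$, which is given by the third line.

Finally, the matrix of these brackets is invertible on $U$. So the $\dim\CM$
functions $x_i^k,y_i^k$ have independent differentials. \qed

\section{Symplectic leaves}\label{leaves}

\subsection{}\label{funct}
We return to $\CM=\CM_b(\bX_J,\beta)$, and write $\CM^\alpha$ for
$\CM_b(\bX,\alpha)$. If $\varpi_*\alpha=\beta$, composition with $\varpi$
gives a map $\Pi:\CM^\alpha\to\CM$. It is Poisson by \eqref{bracket} and
Lemma~\ref{span}, since $\varpi^*$ commutes with each $e_m$. Likewise $\bP_J$
acts on $\CM$ by Poisson automorphisms, since it preserves
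$\sum e_m\otimes e_m$.

As in \cite{fkmm}, a degree $\alpha\in\BN[I]$ is called a {\em special lift}
of $\beta$ if $\varpi_*\alpha=\beta$ and $\langle\alpha,\ca_j\rangle\le0$ for
all $j\in J$. The following is \cite[Theorem~2]{fkmm}.

\begin{thm}\label{leaf}
The symplectic leaves of $\CM$ are the sets $g\Pi(\CM^\alpha)$, where
$g\in\bP_J$ and $\alpha$ is a special lift of $\beta$.
\end{thm}

\subsection{}
We use two known results. First, a torsor on $\PP^1$ under a connected
reductive group admits a reduction to a maximal torus \cite{gr}. Second, the
space of all maps $C\to\bX$ of degree $\alpha\in\BN[I]$ is irreducible
(\cite{th}, \cite{pe}). This space is $\bG\times^{\bB}\CM^\alpha$ and $\bB$ is
connected, so $\CM^\alpha$ is connected.

Let $\psi\in\CM$. By a {\em lifting} of $\psi$ we mean a map $\phi:C\to\bX$,
not necessarily based, with $\varpi\phi=\psi$. It is {\em special} if its
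degree $\alpha$ is a special lift of $\beta$. Let $\bL_J$ be the Levi quotient
of $\bP_J$. A lifting gives a filtration of $\fp_\psi/\fr_\psi$ whose
quotients are the trivial bundle $\fp_\phi/\fr_\phi$ and one line bundle of
degree $-\langle\alpha,\check\theta\rangle$ for each root $\check\theta$ of
$\bL_J$. The negative roots account for $\fp_\psi/\fp_\phi$.

\subsection{}
{\em Proof of Theorem \ref{leaf}.}
Since leaves are connected, it is enough to show that each set
$g\Pi(\CM^\alpha)$ is open in a leaf, that these sets cover $\CM$, and that
any two of them are disjoint or equal.

a) Let $\alpha$ be a special lift, $\phi\in\CM^\alpha$ and $\psi=\Pi\phi$. The
kernel of $d\Pi$ at $\phi$ is $H^0(C,(\fp_\psi/\fp_\phi)(-1))$. It vanishes,
because $\fp_\psi/\fp_\phi$ is filtered by line bundles of degree $\le0$. By
\S\ref{funct} we have $P_\psi=d\Pi\circ P_\phi\circ d\Pi^*$, where $d\Pi^*$ is
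surjective and $P_\phi$ is bijective by Corollary~\ref{symp}. So $P_\psi$ and
$d\Pi$ have the same image. As $\CM^\alpha$ is connected, $\Pi(\CM^\alpha)$ is
open in a leaf, and so are its $\bP_J$-translates.

b) The liftings of $\psi\in\CM$ are the Borel reductions of the $\bL_J$-torsor
defined by $\psi$. Reduce this torsor to $\bH$, and use the Weyl group of
$\bL_J$ to make the line bundles attached to $\ca_j$, $j\in J$, have degree
$\ge0$. The resulting lifting $\phi$ is special. We have $\phi(\infty)=g\bB$
for some $g\in\bP_J$, and $\psi=g\Pi(g^{-1}\phi)$.

c) Let $\phi$ be a special lifting of $\psi$, of degree $\alpha$. Put
$K=\{k\in J:\langle\alpha,\ca_k\rangle=0\}$, and let $\chi$ be the projection
of $\phi$ to $\bX_K$. Then $\fp_\chi/\fr_\psi$ is filtered by line bundles of
degree $\ge0$, and $\fp_\psi/\fp_\chi$ by line bundles of degree $<0$. So
$\fp_\chi/\fr_\psi$ is the subsheaf of $\fp_\psi/\fr_\psi$ generated by global
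sections. Thus $\psi$ determines $K$ and $\chi$. It also determines $\alpha$,
through $\deg\chi$ and the equations $\langle\alpha,\ca_k\rangle=0$, $k\in K$.

The bundle $\fp_\chi/\fr_\chi$ is filtered by line bundles of degree $0$, so
it is a constant bundle of Lie algebras. Its subbundle $\fp_\phi/\fr_\chi$ has
degree $0$, so it is constant as well. The constant Borel subalgebras
therefore give a connected family of liftings of $\psi$ which contains $\phi$.
All of them have degree $\alpha$, and their values at $\infty$ fill the fiber
of $\bX\to\bX_K$ over $\chi(\infty)$. Hence, for a special lift $\alpha'$, we
have $\psi\in g\Pi(\CM^{\alpha'})$ if and only if $\alpha'=\alpha$ and
$g\bP_K=\chi(\infty)$. In other words, our sets are the fibers of the map
$\psi\mapsto(\alpha,\chi(\infty))$. \qed

\begin{thebibliography}{99}

\bibitem{ah} M.~Atiyah, N.~Hitchin, {\em The geometry and dynamics of magnetic
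monopoles}, Princeton University Press, 1988.

\bibitem{ba} D.~Balduzzi, {\em Poisson geometry of parabolic bundles on
elliptic curves}, arXiv:math/0607061.

\bibitem{bd} A.~Belavin, V.~Drinfeld, {\em Solutions of the classical
Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. {\bf 16}
(1982), 159--180.

\bibitem{fg} L.~Faybusovich, M.~Gekhtman, {\em Poisson brackets on rational
functions and multi-Hamiltonian structure for integrable lattices}, Phys.
Lett. A {\bf 272} (2000), 236--244.

\bibitem{fo} B.~Feigin, A.~Odesskii, {\em Vector bundles on an elliptic curve
and Sklyanin algebras}, in: Topics in quantum groups and finite-type
invariants, Amer. Math. Soc., 1998, 65--84.

\bibitem{fkmm} M.~Finkelberg, A.~Kuznetsov, N.~Markarian, I.~Mirkovi\'c,
{\em A note on a symplectic structure on the space of $G$-monopoles}, Comm.
Math. Phys. {\bf 201} (1999), 411--421. We refer to the corrected arXiv
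version.

\bibitem{fkr} M.~Finkelberg, A.~Kuznetsov, L.~Rybnikov, {\em Towards a cluster
structure on trigonometric zastava}, with an appendix by G.~Dobrovolska,
arXiv:1504.05605.

\bibitem{gklo} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin, {\em On a
class of representations of the Yangian and moduli space of monopoles},
arXiv:math/0409031.

\bibitem{gr} A.~Grothendieck, {\em Sur la classification des fibr\'es
holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. {\bf 79} (1957),
121--138.

\bibitem{ls} D.~Li-Bland, P.~\v Severa, {\em Quasi-Hamiltonian groupoids and
multiplicative Manin pairs}, Int. Math. Res. Not. (2011), 2295--2350.

\bibitem{lm} J.-H.~Lu, V.~Mouquin, {\em Mixed product Poisson structures
associated to Poisson Lie groups and Lie bialgebras}, arXiv:1504.06843.

\bibitem{pe} N.~Perrin, {\em Courbes rationnelles sur les vari\'et\'es
homog\`enes}, Ann. Inst. Fourier {\bf 52} (2002), 105--132.

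\bibitem{sp} T.~Spaide, {\em Shifted symplectic and Poisson structures on
spaces of framed maps}, arXiv:1607.03807.

\bibitem{th} J.~F.~Thomsen, {\em Irreducibility of
$\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. {\bf 9} (1998), 367--376.

\bibitem{v1} K.~Vaninsky, {\em The Atiyah--Hitchin bracket and the open Toda
lattice}, arXiv:math-ph/0202047.

\bibitem{v2} K.~Vaninsky, {\em Analytic Poisson brackets on rational functions
on the Riemann sphere and their generalization}, arXiv:1611.02626.

\end{thebibliography}

\end{document}
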